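\documentclass[aps,prl,twocolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Where hyperuniformity can exist in cyclically driven glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds on density fluctuations in models of glasses under cyclic shear. In a wide class of elastoplastic models, a cell that has visited $n$ new configurations contributes white density noise of strength at least $1/(I+Jn)$, where $I$ and $J$ depend only on the local disorder. Absorbing states, and the solid outside a shear band, are therefore not strictly hyperuniform, whatever the yield rule. A similar bound holds for the Kob-Andersen mixture with arbitrarily weak random pair shifts. Conversely, in a model driven at a finite rate, we prove that a region which keeps yielding becomes hyperuniform with exponent $\alpha=2$. A hyperuniform shear band then coexists with a solid that is not hyperuniform.
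\end{abstract}

\maketitle

Hyperuniform systems are those whose structure factor vanishes at long wavelengths, $S(k)\sim k^{\alpha}$ with $\alpha>0$~\cite{TS,Torquato}. In $d$ dimensions, the variance $\Delta^2(R)$ of the density in a window of radius $R$ then decays faster than the usual $R^{-d}$. For $\alpha>1$ it decays as $R^{-(d+1)}$, as in a crystal, and the system is said to be of class~I. A system in which $S(k)$ only falls to a small plateau is called effectively hyperuniform. The two situations are hard to tell apart in a finite sample.

Periodic driving offers two routes to strict hyperuniformity. One is the critical point of an absorbing transition~\cite{HL15,TB}. The other, found by Hexner and Levine, is an active state whose dynamics conserves the center of mass. There, simulations and fluctuating hydrodynamics give $\alpha=2$~\cite{HL17,Maire}, although the conservation law alone is not sufficient~\cite{Peng}.

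Glasses under cyclic shear of amplitude $\gamma_{max}$ also pass from an absorbing to a diffusive state, at a yield amplitude $\gamma_y$ above which a shear band forms~\cite{Fiocco,Leish,Parmar}. Mitra \textit{et al.}~\cite{Mitra} simulated the Kob-Andersen mixture under athermal quasistatic shear (AQS). They found effective hyperuniformity, with $\alpha\simeq0.4$ over a finite range of scales, below yielding and on both sides of the band interface above it. More recently, Galliano and Berthier~\cite{GB} found numerically that a dense random organization model has $\alpha=2$ in its active liquid but a plateau in its arrested glass. On the rigorous side, hyperuniformity has been excluded for short-range Gibbs states~\cite{DF}, and conditions are known under which displacing points preserves their large scale fluctuations~\cite{LK}. We know of no result that decides whether cyclic shear, with its avalanches and long-range elastic interactions, can remove the plateau of a glass.

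In this work, we prove that in a large class of models it cannot do so in any region that stops exploring new configurations. We also prove, in one model of the class, that it does so where the exploration continues. Strict hyperuniformity thus belongs to the diffusive side of the transition. Complete proofs are given in the Supplemental Material (SM) below.

We first consider elastoplastic models~\cite{Nicolas,Liu} on a periodic lattice of $L^d$ cells. We take $L$ odd and define the gradient as multiplication by $i\bk$. The strain of cell $x$ is the applied shear plus the symmetric gradient of a displacement $u$. Each cell holds the same amount of matter, so that $\phi=\nabla\cdot u=-\delta\rho/\rho$. We study
\begin{equation}
F_g=\sum_x g_x\phi_x .
\end{equation}
For $g_x=L^{-d/2}e^{-i\bk\cdot x}$, the average $\av{|F_g|^2}$ defines $S(\bk)$. When $g$ is the indicator of a window $\Omega$, $\Delta^2=\rho^2\Var F_g/|\Omega|^2$.

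Each cell moves among local configurations, or wells, numbered $j=0,1,\dots$ in order of first visit. The stress-free strain of a well is
\begin{equation}
\epsilon^*_{x,j}=\epsilon^{pl}_{x,j}+e_x+\xi_{x,j}\,\mathbf{1}/d ,
\end{equation}
and the elastic strain is the strain minus $\epsilon^*$. We make two assumptions.

(A) \textit{There is some local randomness.} The traceless tensor $e_x$ describes the initial disorder. The random volume of a well obeys $\xi_{x,0}=\zeta_{x,0}$ and $\xi_{x,j}=r\xi_{x,j-1}+\zeta_{x,j}$, with $0\le r\le1$. The variables $\zeta_{x,0}$, the $\zeta_{x,j\ge1}$ and the orthonormal components of $e_x$ are independent centered Gaussians, with variances $\nu_0$, $\nu_1$ and $\nu_e$. We set
\begin{equation}
I=\frac1{\nu_0}+\frac{1-1/d}{\nu_e},\qquad J=\frac{(1-r)^2}{\nu_1}.
\end{equation}
For $r=0$ each new well has a fresh volume. For $r=1$ we allow $\nu_1=0$ and put $J=0$; this covers the usual volume-preserving plasticity.

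(B) \textit{The dynamics is mechanical.} The system starts from the unique mechanical equilibrium with all cells in well $0$. Stresses, displacement increments, changes of well and the tensors $\epsilon^{pl}_{x,j}$ are determined by the protocol, the history of the elastic strains, and auxiliary random variables independent of those in (A). Finitely many wells are visited in a finite time.

Assumption (B) allows any yield criterion, heterogeneous moduli, annealing, dilatancy, reversible plastic events, and disorder with an additional correlated part. It covers AQS as well as finite rates. The random volumes create stresses and influence which cells yield, so the dynamics is free to select among them. Our first result limits what this selection can achieve.

\textbf{Theorem 1.} \textit{Assume (A) and (B). Let $n_x$ be the number of new wells visited by cell $x$ up to a given time, and let $\mu_x=1/(I+Jn_x)$. For every $g$, the variance at that time, conditional on all the counts $n=(n_x)$, satisfies}
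\begin{equation}
\Var(F_g\,|\,n)\ \ge\ \sum_x\mu_x|g_x|^2-\frac{|\sum_x\mu_xg_x|^2}{\sum_x\mu_x}.
\label{T1}
\end{equation}

The right side is the variance produced by white noise of local strength $\mu_x$ at fixed total volume. In particular, the average of $S$ over any $M$ distinct wave vectors obeys
\begin{equation}
\overline{S}\ \ge\ \av{\bar\mu}-\frac1{IM},\qquad \bar\mu=L^{-d}\sum_x\mu_x .
\label{floor}
\end{equation}
The last term vanishes as $L\to\infty$ for any fixed shell of wave vectors, however close to the origin.

Call a region \textit{arrested} if a fraction $c>0$ of its cells never visits more than $n_0$ new wells, with $c$ and $n_0$ independent of $L$. This describes a noncritical absorbing state, since a limit cycle revisits the same wells. It also describes the solid outside a stationary shear band. For an arrested sample, Eq.~(\ref{floor}) gives a floor $c/(I+Jn_0)$ after any number of cycles. For windows in an extensive arrested region, Eq.~(\ref{T1}) gives $\Delta^2(R)\ge \mathrm{const}\times R^{-d}$. Excluding the band interface therefore does not restore strict hyperuniformity. If $J=0$, then $S(\bk)\ge1/I$ for every $\bk\neq0$, at all amplitudes and all times.

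The theorem also bounds the length up to which hyperuniform scaling can be seen. Suppose that in a large system $S(k)\le S_1k^\alpha$ down to $k=k_*$. Jensen's inequality then gives
\begin{equation}
k_*^{-1}\le\left[S_1(I+J\bar n)\right]^{1/\alpha},
\end{equation}
where $\bar n$ is the mean of $n_x$.

Does this conclusion depend on the lattice or on small strains? To answer this question we turn to the Kob-Andersen mixture under AQS. As in Ref.~\cite{Mitra}, the $N$ particles start from the equilibrium liquid at inverse temperature $\beta$, and we measure the compressibility~\cite{Berthier}
\begin{equation}
\tilde\chi_T(\bk)=\frac{S_{AA}S_{BB}-S_{AB}^2}{c_A^2S_{BB}+c_B^2S_{AA}-2c_Ac_BS_{AB}}
\label{chi}
\end{equation}
at zero strain. Here $c_A,c_B$ are the concentrations and $S_{AA}$, etc., the partial structure factors. We make one change to the model. From the quench onwards, the separation vector of each pair is offset by a fixed random vector $\mathbf A_{ij}$, as in the model of Mari and Kurchan~\cite{MK}. The shifts are convected by the shear. They are independent, with density $f(\mathbf A)\propto\exp[-1/(1-A^2/\lambda^2)]$ for $A<\lambda$, where $\lambda>0$ is as small as we please.

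Call a pair \textit{linked} if it has ever been close enough to interact (see SM), and let $\ell_{ij}$ be its present separation. Give it the weight $\kappa_{ij}=\beta\|\nabla\nabla V_{ij}\|+\|\nabla\nabla\ln f(\mathbf A_{ij})\|$, where the Hessian of the pair potential is taken in the parent liquid.

\textbf{Theorem 2.} \textit{For every amplitude, number of cycles and allowed $\bk\ne0$,}
\begin{equation}
\tilde\chi_T(\bk)\ \ge\ \Big[1+\frac1N\Big\langle\sum_{\rm links}\kappa_{ij}\ell_{ij}^2\Big\rangle\Big]^{-1}.
\label{T2}
\end{equation}

The right side does not depend on $\bk$. It is bounded away from zero whenever the number of links and $\sum_{\rm links}\ell_{ij}^4$ have bounded means per particle, which is what we mean by a non-diffusive state. Hyperuniformity thus requires particles to separate without bound from their former neighbours, or to meet unboundedly many new ones.

Next, we show that continued rearrangement can indeed produce hyperuniformity. We consider antiplane shear, in which the fields do not depend on the flow coordinate and the lattice is the gradient-vorticity plane ($d=2$). The displacement along the flow carries no dilatation, and in isotropic linear elasticity it decouples from the in-plane displacement $u$. As in scalar elastoplastic models, we let only the driven components trigger yielding. The yield times may then come from any scalar model, with its own interactions and avalanches, and they are independent of the variables in (A). The in-plane stress $q\mathbf 1+s$ obeys
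\begin{equation}
\begin{gathered}
q=K(\phi-\xi),\qquad s=2G(\dev\nabla u-e-\epsilon^{pl}),\\
\eta\,\dot u=\nabla q+\nabla\cdot s .
\end{gathered}
\label{model}
\end{equation}
Here $K$ and $G$ are the bulk and shear moduli, $\eta>0$ is a friction coefficient, $\dev$ is the symmetric traceless part, and initially $\epsilon^{pl}=0$. When a cell yields, its $s$ is reset to zero and it draws a fresh volume ($r=0$, $\nu_0=\nu_1=\nu$). This model satisfies (A) and (B). We write $D=K/\eta$.

\textbf{Theorem 3.} \textit{Suppose that each cell of a set $\B$ yields at least once in every time interval of length $\tau$, and that the other cells never yield. There is a constant $C$, depending only on $K,G,\eta,\tau,\nu,\nu_e$, with the following properties.}

\textit{(a) If $\B$ is the whole lattice, then for all $L$, $t$ and $\bk\ne0$,}
\begin{equation}
S(\bk,t)\le C\big(k^2+e^{-2Dk^2t}\big).
\label{T3}
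\end{equation}
\textit{If also the mean number of events per cell in a time $\tau$ is bounded, then $S(\bk,t)\ge \mathrm{const}\times k^2$ for small $k$ and $t\ge\tau+1/(Dk^2)$.}

\textit{(b) Fix a window $\Omega\subset\B$, with $|\partial\Omega|$ boundary bonds and indicator $g$. Let $t\to\infty$, and then let the distance from $\Omega$ to the edge of $\B$ diverge. Then $\limsup\Var F_g\le C|\partial\Omega|$.}

A fully yielding sample therefore has $\alpha=2$ exactly. The mechanism is that of Ref.~\cite{HL17}: a long-wavelength mode relaxes slowly and averages the random stresses over many renewals. Here it is established without a hydrodynamic closure and for arbitrarily correlated events. At $k^2=\ln t/(2Dt)$, Eq.~(\ref{T3}) gives $S=O(\ln t/t)$, while Eq.~(\ref{floor}) gives a floor of order $1/t$. The decay as $1/n$ in Theorem~1 is thus optimal up to a logarithm.

When $\B$ is a wide shear band, Theorems 1 and 3 apply to the same sample. Deep inside the band $\Delta^2(R)=O(R^{-(d+1)})$, which is class~I. Outside it $\Delta^2(R)\ge\mathrm{const}\times R^{-d}$.

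A simple yield rule, in the spirit of single-site models of cyclic yielding~\cite{Sastry}, lets us verify all the hypotheses. A well entered at applied strain $\gamma$ is stable while the applied strain stays in $[\gamma-\gamma_-,\gamma+\gamma_+]$. The pairs $(\gamma_-,\gamma_+)$ are independent and uniform on the triangle $\gamma_\pm\ge0$, $\gamma_-+\gamma_+\le2\gamma_y$. For $\gamma_{max}<\gamma_y$, each well is stable over the whole cycle with probability $p=(1-\gamma_{max}/\gamma_y)^2$, so that $\bar n\le1/p$. For $\gamma_{max}>\gamma_y$, no well survives a full period $\tau$. Each well lasts for a strain path of at least $\min(\gamma_-,\gamma_+)$, so the mean event rate is bounded. In a large system at long times we obtain
\begin{equation}
\begin{aligned}
\overline S&\ge \frac{p}{Ip+J} &&(\gamma_{max}<\gamma_y),\\
S&\asymp k^2 &&(\gamma_{max}>\gamma_y).
\end{aligned}
\end{equation}
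Hyperuniformity is gained, rather than lost, on crossing the yield point. The finite rate is essential. With the same rule and $\eta=0$, $S(\bk)$ has a positive floor above yielding too, uniformly in $\bk$, $L$ and time (see SM). This is consistent with the absence of a $k^2$ regime in the AQS data of Ref.~\cite{Mitra}.

These results have limits. The bound (\ref{T2}) degenerates as $\lambda\to0$, so it does not settle the unperturbed Kob-Andersen model. It shows that any strict hyperuniformity of its absorbing states would be destroyed by arbitrarily weak shifts that leave them non-diffusive. Theorem~3 neglects the feedback of density on yielding, which Theorems 1 and 2 include. Finally, we do not derive the effective exponent $0.4$, which concerns intermediate scales.

In summary, we have bounded the density fluctuations of cyclically driven model glasses on both sides of yielding. In arrested regions the plateau cannot be removed by further cycles or by a better shear protocol, and its height is bounded below by a count of the configurations visited. In persistently yielding regions it can vanish, and the coexistence above yielding is then between one hyperuniform phase and one that is not. Overdamped simulations at a finite shear rate, with windows placed inside a wide band, could test this prediction for particle systems.

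\begin{thebibliography}{99}
\bibitem{TS} S. Torquato and F. H. Stillinger, Phys. Rev. E \textbf{68}, 041113 (2003).
\bibitem{Torquato} S. Torquato, Phys. Rep. \textbf{745}, 1 (2018).
\bibitem{HL15} D. Hexner and D. Levine, Phys. Rev. Lett. \textbf{114}, 110602 (2015).
\bibitem{TB} E. Tjhung and L. Berthier, Phys. Rev. Lett. \textbf{114}, 148301 (2015).
\bibitem{HL17} D. Hexner and D. Levine, Phys. Rev. Lett. \textbf{118}, 020601 (2017).
\bibitem{Maire} R. Maire and L. Chaix, J. Chem. Phys. \textbf{163}, 214507 (2025).
\bibitem{Peng} Y. Peng, Y. Lei, and R. Ni, arXiv:2610.21769.
\bibitem{Fiocco} D. Fiocco, G. Foffi, and S. Sastry, Phys. Rev. E \textbf{88}, 020301 (2013).
\bibitem{Leish} P. Leishangthem, A. D. S. Parmar, and S. Sastry, Nat. Commun. \textbf{8}, 14653 (2017).
\bibitem{Parmar} A. D. S. Parmar, S. Kumar, and S. Sastry, Phys. Rev. X \textbf{9}, 021018 (2019).
\bibitem{Mitra} S. Mitra, A. D. S. Parmar, P. Leishangthem, S. Sastry, and G. Foffi, J. Stat. Mech. (2021) 033203; arXiv:2006.15185.
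\bibitem{GB} L. Galliano and L. Berthier, arXiv:2603.15519.
\bibitem{DF} D. Dereudre and D. Flimmel, \textit{Non-hyperuniformity of Gibbs point processes with short-range interactions}, J. Appl. Probab. (2024).
\bibitem{LK} L. Lotz and M. A. Klatt, arXiv:2605.22803.
\bibitem{Nicolas} A. Nicolas, E. E. Ferrero, K. Martens, and J.-L. Barrat, Rev. Mod. Phys. \textbf{90}, 045006 (2018).
\bibitem{Liu} C. Liu, E. E. Ferrero, E. A. Jagla, K. Martens, A. Rosso, and L. Talon, J. Chem. Phys. \textbf{156}, 104902 (2022).
\bibitem{Berthier} L. Berthier, P. Chaudhuri, C. Coulais, O. Dauchot, and P. Sollich, Phys. Rev. Lett. \textbf{106}, 120601 (2011).
\bibitem{MK} R. Mari and J. Kurchan, J. Chem. Phys. \textbf{135}, 124504 (2011).
\bibitem{Sastry} S. Sastry, Phys. Rev. Lett. \textbf{126}, 255501 (2021).
\bibitem{STS} U. Schulz, J. Villain, E. Br\'ezin, and H. Orland, J. Stat. Phys. \textbf{51}, 1 (1988).
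\bibitem{SS} M. Schwartz and A. Soffer, Phys. Rev. Lett. \textbf{55}, 2499 (1985).
\bibitem{Mermin} N. D. Mermin, Phys. Rev. \textbf{176}, 250 (1968).
\bibitem{Wolf} J. Wolfowitz, Ann. Math. Stat. \textbf{18}, 215 (1947).
\bibitem{Hill} R. Hill, J. Mech. Phys. Solids \textbf{11}, 357 (1963).
\end{thebibliography}

\onecolumngrid
\section*{Supplemental Material}

\subsection*{A variance inequality}

Theorems 1 and 2 rest on a change of the disorder that alters the density but leaves the entire mechanical history unchanged. It is analogous to the statistical tilt symmetry of pinned manifolds~\cite{STS}. As in the Schwartz-Soffer inequality~\cite{SS}, a known response then bounds a fluctuation. We use the classical Bogoliubov~\cite{Mermin}, or Cram\'er-Rao, inequality. Counting only the variables that a process has actually sampled goes back to Wolfowitz~\cite{Wolf}. The trial field for Theorem 1 is the one behind Hill's solution for composites of uniform shear modulus~\cite{Hill}.

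Let $\mathbb R^m$ act by translations on a finite-dimensional product of tori and Euclidean spaces, and let $\partial_a$ be the derivatives along its generators. Consider a probability density proportional to $e^{-\Phi}$ on an invariant set. For a vector field $b_a$, define $\Psi=b_a\partial_a\Phi-\partial_ab_a$, with repeated indices summed. Integration by parts along the orbits gives
\begin{equation}
\av{F\Psi}=\av{b_a\partial_aF},\qquad \av\Psi=0,\qquad
\av{\Psi^2}=\av{b_ab_c\,\partial_a\partial_c\Phi+\partial_ab_c\,\partial_cb_a}.
\label{ibp}
\end{equation}
For the last identity, take $F=\Psi$ in the first. Then eliminate the term $b_c(\partial_cb_a)\partial_a\Phi$ by applying the second identity to the field $b_c\partial_cb_a$. The Cauchy-Schwarz inequality now gives $\Var F\ge\av{b_a\partial_aF}^2/\av{\Psi^2}$.

Only regularity along the orbits is needed. The discontinuous dependence of avalanches on the disorder in other directions plays no role. There are no boundary terms below, because the densities are Gaussian or vanish faster than any power at the edge of their support.

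\subsection*{Proof of Theorem 1}

Real and imaginary parts add on both sides of Eq.~(\ref{T1}), so we take $g$ real. Given $h$ with $\sum_xh_x=0$, define a displacement by $\hat w_\bk=-i\bk\,\hat h_\bk/k^2$. Its gradient has Fourier components $\bk\bk\,\hat h_\bk/k^2$. It is therefore symmetric, and
\[
\nabla\cdot w=h,\qquad \sum_x|\dev\nabla w|^2=(1-1/d)\sum_xh_x^2 .
\]
For real $y$, consider the translation
\begin{equation}
\zeta_{x,0}\to\zeta_{x,0}+yh_x,\qquad
\zeta_{x,j}\to\zeta_{x,j}+y(1-r)h_x\quad(j\ge1),\qquad
e_x\to e_x+y(\dev\nabla w)_x .
\label{shift}
\end{equation}
It adds $yh_x$ to every $\xi_{x,j}$, and so adds $y(\nabla w)_x$ to the stress-free strain of every well of cell $x$. The initial equilibrium displacement becomes $u+yw$, with the same elastic strains. By (B), all later displacement increments, changes of well and tensors $\epsilon^{pl}$ are unchanged. Hence $n$ is invariant, and $F_g\to F_g+y\sum_xg_xh_x$.

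Now condition on the auxiliary variables and on the value of $n$. (For $r=1$, count the $\zeta_{x,j\ge1}$ as auxiliary.) The event that the counts equal $n$, and the value of $F_g$ on that event, depend only on the $e_x$ and the $\zeta_{x,j}$ with $j\le n_x$. The conditional law of these variables is their Gaussian law restricted to a set invariant under (\ref{shift}). Along the translation,
\[
\partial_y^2\Phi=\sum_x\Big[\frac1{\nu_0}+n_x\frac{(1-r)^2}{\nu_1}+\frac{1-1/d}{\nu_e}\Big]h_x^2=\sum_x\frac{h_x^2}{\mu_x}.
\]
By Eq.~(\ref{ibp}) with $b=1$, the conditional variance is at least $(\sum_x g_xh_x)^2/\sum_x(h_x^2/\mu_x)$. Choose $h_x=\mu_x(g_x-\bar g)$, with $\bar g=\sum\mu_xg_x/\sum\mu_x$. The bound becomes $\sum_x\mu_x(g_x-\bar g)^2$, which is the right side of Eq.~(\ref{T1}). It does not involve the auxiliary variables, so the law of total variance proves the theorem.

For normalized plane waves the first term of Eq.~(\ref{T1}) equals $\bar\mu$. By Parseval's identity, the second term summed over all $\bk$ equals $\sum\mu_x^2/\sum\mu_x\le1/I$. This gives Eq.~(\ref{floor}). For a window the bound is $\mu_\Omega(1-\mu_\Omega/\sum_x\mu_x)$, with $\mu_\Omega=\sum_{x\in\Omega}\mu_x\le|\Omega|/I$. The bracket tends to one as $L\to\infty$ if an extensive region is arrested. \hfill$\square$

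\subsection*{Proof of Theorem 2}

Let $\Gamma$ be the applied deformation gradient, and write the positions as $\Gamma X_i$, with $X_i$ on a torus of side $L$. The energy is
\[
U=\sum_{i<j}\sum_{\mathbf m\in\mathbb Z^d}V_{ij}\big(|\Gamma(X_i-X_j-\mathbf A_{ij}+L\mathbf m)|\big).
\]
The Lennard-Jones potentials $V_{ij}$ are cut off, with continuous force, at distances no larger than $r_c\ll L$. The initial positions $X^0$ have the Gibbs law of the unshifted energy $U_0$ and are independent of the shifts. A strain step changes $\Gamma$ at fixed $X$. A minimization step moves $X$ by an amount determined by the energies and forces computed so far. The protocol ends after finitely many steps, at $\Gamma=\mathbf 1$, with positions $X$.

A pair is linked if its distance on the torus is at most $r_c\max\|\Gamma^{-1}\|+\lambda$ at some step, including the initial one. Until that happens the pair does not interact, whatever its shift. Let $\mathcal F$ denote the data consisting of $X^0$, the set of links, and the shifts of the linked pairs. The event that a given set is the set of links, and the trajectory on that event, do not depend on the remaining shifts. Hence $X$ is determined by $\mathcal F$, and given $\mathcal F$ the unlinked shifts are independent with density $f$.

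The translations
\[
X_i^0\to X_i^0+y_i,\qquad \mathbf A_{ij}\to\mathbf A_{ij}+y_i-y_j
\]
preserve all energies and forces at every step, so they send $X_i\to X_i+y_i$. Apply Eq.~(\ref{ibp}) with
\[
\Phi=\beta U_0(X^0)-\sum_{i<j}\ln f(\mathbf A_{ij}),\qquad b_i=w(X_i),
\]
where $w$ is a smooth periodic field evaluated at the \emph{final} positions. Put $b_{ij}=b_i-b_j$ and $H=-\nabla\nabla\ln f$. Split $\Psi=\Psi_1+\Psi_2$, with
\[
\Psi_2=-\sum_{\rm unlinked}b_{ij}\cdot\nabla\ln f(\mathbf A_{ij}).
\]
Then $\Psi_1$ is determined by $\mathcal F$. Given $\mathcal F$, the terms of $\Psi_2$ are independent and centered. Since $\int f\,\nabla\ln f\,\nabla\ln f=\int fH$, we have $\av{\Psi_2^2}=\av{\sum_{\rm unlinked}b_{ij}\cdot Hb_{ij}}$. Subtracting this from $\av{\Psi^2}$, we find for any function $F(X)$ that
\begin{equation}
\av{F\Psi_1}=\Big\langle\sum_ib_i\cdot\nabla_iF\Big\rangle,\qquad
\av{\Psi_1^2}\le\Big\langle\sum_i\operatorname{tr}[(\nabla w)^2](X_i)+\sum_{\rm links}\kappa_{ij}|b_{ij}|^2\Big\rangle .
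\label{links}
\end{equation}

Give each particle a real weight $a_i\in\{a_A,a_B\}$ according to its species, with $c_Aa_A+c_Ba_B=1$. Use Eq.~(\ref{links}) for the two choices
\[
w=\frac{\bk}{k^2}\cos(\bk\cdot X),\quad F=\sum_ia_i\sin(\bk\cdot X_i);\qquad
w=-\frac{\bk}{k^2}\sin(\bk\cdot X),\quad F=\sum_ia_i\cos(\bk\cdot X_i).
\]
The two values of $\av{F\Psi_1}$ add up to $\sum_ia_i=N$. The two traces add up to $1$ for each particle. The two values of $|b_{ij}|^2$ add up to $|e^{i\bk\cdot X_i}-e^{i\bk\cdot X_j}|^2/k^2\le\ell_{ij}^2$. By the Cauchy-Schwarz inequality,
\[
N^2\le\Big\langle\Big|\sum_ia_ie^{i\bk\cdot X_i}\Big|^2\Big\rangle
\Big(N+\Big\langle\sum_{\rm links}\kappa_{ij}\ell_{ij}^2\Big\rangle\Big).
\]
The first factor is $N\,a\cdot\mathsf Sa$, where $\mathsf S$ is the matrix of partial structure factors, normalized by $N$. The minimum of $a\cdot\mathsf Sa$ subject to $c\cdot a=1$ is $1/(c\cdot\mathsf S^{-1}c)$, which is Eq.~(\ref{chi}). This proves Eq.~(\ref{T2}). \hfill$\square$

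For the statement that follows the theorem, use $\av{\sum\kappa\ell^2}^2\le\av{\sum\kappa^2}\av{\sum\ell^4}$. Whether a pair becomes linked is independent of its own shift, so $\av{\sum_{\rm links}\|H\|^2}$ is the mean number of links times $\int f\|H\|^2\propto\lambda^{-4}$. The other contribution to $\av{\sum\kappa^2}/N$ is a static average in the parent liquid, independent of the protocol.

\subsection*{Proof of Theorem 3}

We condition on the yield times and take $g$ supported in $\B$. Complex $g$ are treated by linearity. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm over cells, $\Lambda=\pi\sqrt2$ bounds $|\bk|$, and $C$ denotes constants that depend only on the parameters listed in the theorem.

\textit{Step 1: duality.} For $\sigma=(q,s)$ define the energy product
\[
(\sigma,\sigma')=\sum_x\Big[\frac{q_xq_x'}K+\frac{s_x:s_x'}{2G}\Big],
\]
with norm $\|\cdot\|_E$. Between events, Eq.~(\ref{model}) reads
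\[
\dot\sigma=-\mathcal L\sigma=(K\nabla\cdot v,\ 2G\dev\nabla v),\qquad v=(\nabla q+\nabla\cdot s)/\eta .
\]
Summation by parts gives $(\sigma',\mathcal L\sigma)=\eta\sum_xv'_x\cdot v_x$, so $\mathcal L$ is symmetric and nonnegative. An event at $x$ applies the orthogonal projection $P_x$ that sets $s_x=0$. It also changes $q_x$ by $-K$ times the jump of $\xi_x$. The initial stress is $\sigma(0)=-\Pi(K\xi_{\cdot,0},2Ge)$, where $\Pi$ is the orthogonal projection on divergence-free stresses.

Fix $t$ and define an adjoint field $\sigma^\dagger(t')$ for $0\le t'\le t$. It starts from $(g,0)$, evolves with $-\mathcal L$, and undergoes $P_x$ whenever $t-t'$ is a yield time of $x$. Its component $q^\dagger$ is continuous. The product $(\sigma^\dagger(t-t''),\sigma(t''))$ is constant in $t''$ between events. At an event it changes by $-q^\dagger_x$ times the jump of $\xi_x$.

Let well $j$ of cell $x$ be occupied from $t_{x,j}$ to $t_{x,j+1}$, the last interval ending at $t$, and put
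\[
\delta_{x,j}=q^\dagger_x(t-t_{x,j+1})-q^\dagger_x(t-t_{x,j}).
\]
Since $\phi=q/K+\xi$, summing the jumps and collecting the coefficient of each $\xi_{x,j}$ gives
\begin{equation}
F_g(t)=\sum_{x\in\B}\sum_{j\ge0}\xi_{x,j}\,\delta_{x,j}+\sum_{x\in\B}\xi_{x,0}\,q^\dagger_x(t)+(\sigma^\dagger(t),\sigma(0)).
\label{dual}
\end{equation}
The adjoint field depends only on the yield times. The $\xi_{x,j}$ and $e_x$ are independent of these and of each other, and are centered. Thus $F_g$ has zero conditional mean. Each well in $\B$ lasts at most $\tau$, so $\sum|\delta_{x,j}|^2\le\tau\int_0^t\|\dot q^\dagger\|^2$. We conclude that
\begin{equation}
\nu\sum_{x\in\B}\sum_{j\ge1}|\delta_{x,j}|^2\ \le\ \av{|F_g|^2}\ \le\ C\Big[\int_0^t\|\dot q^\dagger\|^2dt'+\|\sigma^\dagger(t)\|_E^2\Big].
\label{two}
\end{equation}

\textit{Step 2: comparison with a fluid.} Write $\sigma^\dagger=(q_0,0)+\sigma_1$, with $q_0=e^{Dt'\nabla^2}g$. The adjoint velocity splits accordingly as $v_0+v_1$, with $v_0=\nabla q_0/\eta$. The projections leave $(q_0,0)$ unchanged, and $\dot q_0=K\nabla\cdot v_0$. Therefore $\sigma_1(0)=0$, the projections do not increase $\|\sigma_1\|_E$, and between them
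\begin{equation}
\frac12\frac{d}{dt'}\|\sigma_1\|_E^2=-\eta\|v_1\|^2+\sum_xs^\dagger_x:(\nabla v_0)_x .
\label{energy}
\end{equation}
Define
\[
Y_0^2=\int_0^t\|\nabla v_0\|^2,\qquad Y_1^2=\int_0^t\|v_1\|^2,\qquad
\mathcal E=\sup_{t'\le t}\|\sigma_1\|_E,\qquad
\omega=\int_0^\infty\Big(\sum_{x\notin\B}|\nabla v_0|_x^2\Big)^{1/2}dt' .
\]
Integrating each Fourier mode gives $Y_0^2\le\|\nabla g\|^2/(2\eta K)$.

For $x\in\B$, the stress $s^\dagger_x$ was zero at some moment within the preceding time $\tau$. Hence $|s^\dagger_x(t')|$ is at most $2G$ times the integral of $|\nabla(v_0+v_1)|_x$ over $[\max(t'-\tau,0),t']$. By Young's convolution inequality,
\[
\Big(\int_0^t\sum_{x\in\B}|s_x^\dagger|^2\Big)^{1/2}\le2G\tau\,(Y_0+\Lambda Y_1).
\]
Outside $\B$ we use $\|s^\dagger\|\le\sqrt{2G}\,\mathcal E$. Integrating Eq.~(\ref{energy}) now gives
\[
\max\big(\tfrac12\mathcal E^2,\ \eta Y_1^2\big)\le2G\tau\,Y_0(Y_0+\Lambda Y_1)+\sqrt{2G}\,\mathcal E\,\omega .
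\]
The right side is linear in $Y_1$ and $\mathcal E$, so $\mathcal E^2+Y_1^2\le C(Y_0^2+\omega^2)$. Also $\dot q^\dagger=K\nabla\cdot(v_0+v_1)$, so $\int_0^t\|\dot q^\dagger\|^2\le K^2(Y_0+\Lambda Y_1)^2$. Thus
\begin{equation}
\mathcal E^2+\int_0^t\|\dot q^\dagger\|^2\le C\big(\|\nabla g\|^2+\omega^2\big).
\label{est}
\end{equation}
Inserting this in Eq.~(\ref{two}) gives, for every admissible set of yield times,
\begin{equation}
\av{|F_g(t)|^2}\le C\big(\|\nabla g\|^2+\omega^2+\|e^{Dt\nabla^2}g\|^2\big).
\label{master}
\end{equation}

\textit{Step 3: part (a).} Here $\omega=0$, and Eq.~(\ref{master}) for a normalized plane wave is Eq.~(\ref{T3}).

For the lower bound set $T=1/(Dk^2)$. For each $x$ choose an adjoint event time $T_x\in[T,T+\tau]$. Let $m_x$ be the number of wells entered from time $t-T_x$ onwards; all of them have $j\ge1$. Their $\delta_{x,j}$ add up to $z_x=g_x-q^\dagger_x(T_x)$. By Eq.~(\ref{est}),
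\[
\|q^\dagger(T)-e^{-1}g\|\le\sqrt K\,\mathcal E\le Ck,\qquad
\sum_x|q_x^\dagger(T_x)-q_x^\dagger(T)|^2\le\tau\int_0^t\|\dot q^\dagger\|^2\le Ck^2 .
\]
Hence $|\sum_xg_x^*z_x|\ge1-e^{-1}-Ck\ge1/2$ for small $k$. The Cauchy-Schwarz inequality gives $1/4\le\bar m\sum_{x,\,j\ge1}|\delta_{x,j}|^2$, where $\bar m=L^{-2}\sum_x m_x$. Averaging Eq.~(\ref{two}) over the yield times and using Jensen's inequality, we get $S\ge\nu/(4\av{\bar m})$. A bounded mean event rate gives $\av{\bar m}=O(k^{-2})$, as required.

\textit{Step 4: part (b).} Let $g$ be the indicator of $\Omega$. Since $k_i^2\le\pi^2\sin^2(k_i/2)$, we have $\|\nabla g\|^2\le(\pi^2/4)|\partial\Omega|$. As $t\to\infty$, the last term of Eq.~(\ref{master}) tends to $|\Omega|^2/L^2$, which vanishes in the second limit.

It remains to show that $\omega\to0$. Uniformly in $L$, its integrand is at most
\[
\frac{|\Omega|}{\eta}\Big(L^{-2}\sum_\bk k^4e^{-2Dk^2t'}\Big)^{1/2}\le C|\Omega|(1+t')^{-3/2}.
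\]
At fixed $t'$, the values of $\nabla v_0$ and its squared norm are Riemann sums that converge as $L\to\infty$. Hence $\nabla v_0$ converges in $\ell^2(\mathbb Z^2)$, and its weight beyond a diverging distance from $\Omega$ tends to zero. Dominated convergence gives $\omega\to0$. \hfill$\square$

\subsection*{The quasistatic limit}

Take the single-site yield rule with $\gamma_{max}>\gamma_y$, $t\ge\tau$ and $\eta=0$. The evolution with $-\mathcal L$ is now replaced by an application of $\Pi$ after each event. The duality of Step 1 still holds. The adjoint field starts from $\Pi(g,0)$, and $q_x^\dagger$ is read just before the adjoint event at $x$.

For a normalized plane wave, force balance shows that the $q$ component of $\Pi(g,0)$ is $\vartheta g$, with $\vartheta=G/(K+G)<1$. Thus $\|\Pi(g,0)\|_E^2=\vartheta/K$. All later operations are orthogonal projections, so $\|q^\dagger(t')\|^2\le\vartheta$ at all times.

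Let $T_x$ now be the time since the last event of cell $x$. The volume of its present well enters $F_g$ with coefficient $g_x-q_x^\dagger(T_x^-)$. The event sequences of different cells are independent, and the $T_x$ have a common continuous law. For $0<a<1$, choose $t_a$ with $\mathrm{Prob}(T_x\le t_a)=a$. The cumulative hazard of $T_x$ up to $t_a$ is $\mathcal H(t_a)=-\ln(1-a)$. Since $q^\dagger(t'^-)$ depends only on adjoint events before $t'$,
\[
\Big\langle\sum_{x:\,T_x\le t_a}|q_x^\dagger(T_x^-)|^2\Big\rangle
=\int_0^{t_a}\Big\langle\sum_{x:\,T_x\ge t'}|q_x^\dagger(t'^-)|^2\Big\rangle\,d\mathcal H(t')
\le-\vartheta\ln(1-a).
\]
The same sum with $g_x$ in place of $q_x^\dagger$ has mean $a$. Choose $a$ small enough that $-\vartheta\ln(1-a)<a$. The triangle inequality then gives
\[
S(\bk,t)\ge\nu\Big[\sqrt a-\sqrt{-\vartheta\ln(1-a)}\Big]^2>0
\]
for all $\bk\neq0$, all $L$ and all $t\ge\tau$. \hfill$\square$

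\end{document}
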